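# A Hessian Approach to Walker Geometry with a Parallel Spinor

Claude

*Autonomous unpublished manuscript*

**Abstract**

A neutral four-manifold with a nonzero parallel real spinor is described locally by one function ϑ, and Law and Matsushita expressed its entire curvature in terms of that function. We give a short, self-contained proof of their theorem. The Hessians of two coordinate functions supply both ϑ and the unprimed spin connection, and a single closed two-form supplies the primed spin connection. Each curvature spinor then follows by one differentiation. The only nonlinear calculation is a $2\times2$ determinant.

MSC: 53B30, 53C27, 53C50

## 1. Introduction

The Appendix fixes our conventions and states the three standard facts about spinors that we use. All objects are smooth, and the subscripts $u,v,x,y$ denote partial derivatives.

Let $(M,g,\mathcal D)$ be a four-dimensional *Walker geometry*, so that $g$ has neutral signature and $\mathcal D$ is a parallel field of totally null two-planes. With the appropriate orientation, one has locally $\mathcal D=\{\lambda^A\pi^{A'}\}$, where $\lambda^A$ is arbitrary and $\pi^{A'}$ is a nowhere-zero spinor field. Following [7], we call $\pi^{A'}$ a *local scaled representative* (LSR). Coordinates $(u,v,x,y)$ are *Walker coordinates* [10] if

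$$g=2\,du\,dx+2\,dv\,dy+a\,dx^2+2c\,dx\,dy+b\,dy^2.\tag{1.1}$$

Our subject is Theorem 3.8 of Law and Matsushita [7]. It says that, when there is a parallel LSR, the functions $a,b,c$ derive from one potential, and it gives all the curvature in terms of that potential. Their proof rests on coordinate tables for the connection and curvature of (1.1). These are converted to spinor form, and a six-line expression, (A1.23) of [7], is then recognized as a multiple of the wave operator applied to Plebański's heavenly expression [9].

There are several other treatments. Bryant [2] obtained the normal form and the Ricci-flat condition from the structure equations. Dunajski [3] handled the anti-self-dual case by a Lax pair and Penrose's integrability theorem, and listed the connection and curvature in a remark. He later derived the normal form in dimension $4n$, reporting the Ricci tensor as the outcome of a computation [4]. Law [6] revisited the subject using spin coefficients. Closest to us is Araneda [1, §2.4], who outlines the construction of coordinates that we use in 2.1. He leaves the equation that produces the potential as a calculation, and states the curvature formulae without derivation. Krasnov and Lipstein [5] give a short derivation of the heavenly equation from an ansatz, which concerns the half-flat case.

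The formulae below are therefore known, and our contribution is their derivation. We compute no Christoffel symbols, solve no system for spin coefficients, and need neither a Lax pair nor the differential Bianchi identity. Terms quadratic in the connection never appear, and the derivatives of the heavenly expression are never expanded. The starting point is that the unprimed half of the connection can be read directly from (1.1).

**1.1 Lemma**

*For any metric of the form* (1.1),

$$2\nabla dx=a_u\,dx^2+2c_u\,dx\,dy+b_u\,dy^2,\qquad 2\nabla dy=a_v\,dx^2+2c_v\,dx\,dy+b_v\,dy^2.\tag{1.2}$$

*Proof.* Since $(\mathcal L_Xg)_{ab}=\nabla_aX_b+\nabla_bX_a$, the Lie derivative of $g$ along the gradient of a function is twice the Hessian of that function. By (1.1), the gradients of $x$ and $y$ are $\partial_u$ and $\partial_v$. Lie differentiation along a coordinate field just differentiates the coefficients. ∎

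In §2 we deduce from 1.1 both the potential and the derivative of an unprimed spin frame. In §3 we find the derivative of a primed spin frame and prove the theorem, which is stated as 3.2.

## 2. Walker Coordinates and the Potential

From now on $\pi^{A'}$ is a parallel LSR, and we work on its domain. Put

$$\sigma_{ab}:=\epsilon_{AB}\pi_{A'}\pi_{B'},\qquad \delta_A:=\pi^{A'}\nabla_{AA'}.$$

Thus $\sigma$ is a parallel two-form with kernel $\mathcal D$, and $\delta_A$ is covariant differentiation along $\mathcal D$. Call a Walker chart *adapted* if $dx\wedge dy=\sigma$. Call it a *box* if its image is the product of a convex open set in the $(u,v)$-plane and an open set in the $(x,y)$-plane.

The first step is Walker's construction [10], in the spinor form of [7] and [1].

**2.1 Lemma**

*Every point lies in an adapted box. In any adapted chart there is a spin frame $\{\alpha^A,\beta^A\}$ with*

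$$dx=\alpha_A\pi_{A'},\qquad dy=\beta_A\pi_{A'},\qquad \delta_A\alpha_B=0=\delta_A\beta_B.\tag{2.1}$$

*Proof.* Being parallel, $\mathcal D$ is integrable. If $x,y$ label its leaves locally, then $\sigma=h\,dx\wedge dy$ with $h\ne0$, and $d\sigma=0$ gives $h=h(x,y)$. Replacing $x$ by $\int h\,dx$, we have $\sigma=dx\wedge dy$.

For any $x,y$ with this property, $dx$ and $dy$ annihilate $\mathcal D$ and so have the form shown in (2.1). The equation $dx\wedge dy=\sigma$ says that $\{\alpha^A,\beta^A\}$ is a spin frame. By the symmetry of the Hessian,

$$\pi_{B'}\delta_A\alpha_B=\pi^{A'}\nabla_a\nabla_bx=\nabla_b(\pi^{A'}\nabla_ax)=0,$$

and likewise for $\beta_B$.

The gradients $U^a=\alpha^A\pi^{A'}$ and $V^a=\beta^A\pi^{A'}$ therefore span $\mathcal D$ and are parallel along $\mathcal D$, so they commute. Their flows preserve $x$ and $y$. Flowing from a surface transverse to $\mathcal D$ gives coordinates $(u,v,x,y)$ on a box, with $\partial_u=U$ and $\partial_v=V$. Then $g(\partial_u,\cdot)=dx$ and $g(\partial_v,\cdot)=dy$, which is (1.1). ∎

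On functions, $\alpha^A\delta_A=\partial_u$ and $\beta^A\delta_A=\partial_v$, so

$$\delta_A=\alpha_A\partial_v-\beta_A\partial_u.\tag{2.2}$$

By (2.1), the frame behaves as a constant under $\delta_A$. In particular, $\delta_A\delta_B\cdots\delta_Df$ is totally symmetric for any function $f$, and its components in the frame are the partial derivatives of $f$ in $u$ and $v$ of that order.

**2.2 Proposition**

*On any adapted box there is a function $\vartheta$ such that*

$$a=-2\vartheta_{vv},\qquad c=2\vartheta_{uv},\qquad b=-2\vartheta_{uu}.\tag{2.3}$$

*For any such $\vartheta$, and for $\kappa=\alpha$ or $\beta$,*

$$\nabla_{AA'}\kappa_B=-\pi_{A'}\,\kappa^C\delta_A\delta_B\delta_C\vartheta.\tag{2.4}$$

*Proof.* Put $W_{AB}:=a\,\alpha_A\alpha_B+2c\,\alpha_{(A}\beta_{B)}+b\,\beta_A\beta_B$. Substituting (2.1) into (1.2) and cancelling the parallel factor $\pi_{B'}$ gives

$$2\nabla_{AA'}\kappa_B=\pi_{A'}\,\kappa^C\delta_CW_{AB}.\tag{2.5}$$

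Now differentiate $\alpha_B\beta^B=1$. Since $\beta^BW_{AB}=a\alpha_A+c\beta_A$ and $-\alpha^BW_{AB}=c\alpha_A+b\beta_A$, we obtain

$$0=2\beta^B\nabla_{AA'}\alpha_B-2\alpha^B\nabla_{AA'}\beta_B=\pi_{A'}\bigl[(a_u+c_v)\alpha_A+(c_u+b_v)\beta_A\bigr].$$

Hence $a_u+c_v=0=c_u+b_v$. The Poincaré lemma in $(u,v)$, with $(x,y)$ as parameters, gives functions $r,s$ with

$$(2r_u,2r_v)=(-b,c),\qquad (2s_u,2s_v)=(c,-a).$$

As $r_v=s_u$, it also gives $\vartheta$ with $\vartheta_u=r$ and $\vartheta_v=s$. This proves (2.3). By (2.2), equation (2.3) says that $W_{AB}=-2\delta_A\delta_B\vartheta$, which turns (2.5) into (2.4). ∎

## 3. Curvature with a Parallel LSR

Fix an adapted box and a function $\vartheta$ satisfying (2.3). The heavenly expression is

$$P:=\vartheta_{ux}+\vartheta_{vy}+\vartheta_{uu}\vartheta_{vv}-\vartheta_{uv}^2.\tag{3.1}$$

The tetrad in the next proof goes back to Plebański [9], as does the use of self-dual two-forms to control the primed connection; see also [3]. In his setting $P=0$ and the form $m\wedge n$ below is closed. For arbitrary $P$, the form $m\wedge n-P\sigma$ is still closed and self-dual, and this one fact determines the primed connection.

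**3.1 Lemma**

*There is a spinor field $\xi^{A'}$ with $\pi_{A'}\xi^{A'}=1$ and*

$$\nabla_{AA'}\xi_{B'}=\pi_{A'}\pi_{B'}\,\delta_AP.\tag{3.2}$$

*Proof.* We have $g=2(n\,dx-m\,dy)$, where

$$n:=du-\vartheta_{vv}\,dx+\vartheta_{uv}\,dy,\qquad m:=-(dv+\vartheta_{uv}\,dx-\vartheta_{uu}\,dy).$$

The only nonzero scalar products among $dx,dy,n,m$ are thus $g(n,dx)=1$ and $g(m,dy)=-1$. So $m$ and $n$ span a totally null plane complementary to the α-plane spanned by $dx$ and $dy$. By A.1 it is an α-plane $\{\lambda_A\xi_{A'}\}$, and we may scale $\xi^{A'}$ so that $\pi_{A'}\xi^{A'}=1$. The scalar products then force $m=\alpha_A\xi_{A'}$ and $n=\beta_A\xi_{A'}$. Multiplying out,

$$\epsilon_{AB}\xi_{A'}\xi_{B'}=m\wedge n=du\wedge dv+d\vartheta_v\wedge dx-d\vartheta_u\wedge dy+P\,dx\wedge dy.\tag{3.3}$$

The first three terms on the right are closed, so $\epsilon_{AB}(\xi_{A'}\xi_{B'}-P\pi_{A'}\pi_{B'})$ is closed.

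Differentiating $\pi_{B'}\xi^{B'}=1$ shows that $\nabla_a\xi^{B'}=\omega_a\pi^{B'}$ for some one-form $\omega$. By A.2,

$$0=\nabla_{AA'}\bigl(\xi^{A'}\xi^{B'}-P\pi^{A'}\pi^{B'}\bigr)=(\omega_{AA'}\pi^{A'})\,\xi^{B'}+(\omega_{AA'}\xi^{A'}-\delta_AP)\,\pi^{B'}.$$

Both coefficients vanish, so $\omega_{AA'}=\pi_{A'}\delta_AP$. ∎

**3.2 Theorem** ([7], Theorem 3.8)

*Let $(M,g,\mathcal D)$ be a four-dimensional Walker geometry with a parallel LSR $\pi^{A'}$ on an open set. That set is covered by adapted boxes. On every adapted box the metric is given by* (1.1) *and* (2.3) *for a single function $\vartheta$. With $P$ as in* (3.1), *the scalar curvature $S$ vanishes and*

$$\Psi_{ABCD}=-\delta_A\delta_B\delta_C\delta_D\vartheta,\tag{3.4}$$

$$\Phi_{ABA'B'}=(\delta_A\delta_BP)\,\pi_{A'}\pi_{B'},\tag{3.5}$$

$$\tilde\Psi_{A'B'C'D'}=-\tfrac12(\Box P)\,\pi_{A'}\pi_{B'}\pi_{C'}\pi_{D'}.\tag{3.6}$$

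*Consequently, on the box:*

(i) *The self-dual Weyl spinor vanishes where $\Box P=0$. Elsewhere it has type $\{4\}$, with $[\pi^{A'}]$ as its fourfold principal spinor.*

(ii) *The anti-self-dual Weyl spinor vanishes identically iff $\vartheta$ is a polynomial of degree at most three in $u,v$, with coefficients arbitrary functions of $x,y$.*

(iii) *The metric is Einstein iff $P$ is affine in $u,v$.*

*Proof.* The assertions about the coordinates and the metric are 2.1 and 2.2. For the curvature, suppose that a spinor field $\chi$, with its indices suppressed, satisfies $\nabla_{AA'}\chi=\pi_{A'}\chi_A$. Since $\pi^{A'}$ is parallel, the definitions in A.3 give

$$\Box_{AB}\chi=\delta_{(A}\chi_{B)},\qquad \Box_{A'B'}\chi=\pi_{(A'}\nabla_{B')X}\chi^X.\tag{3.7}$$

By (2.4) and (3.2), this applies to all four members of our two spin frames. We compare the results with the Ricci identities A.3.

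For $\kappa=\alpha$ or $\beta$, equations (2.4) and (2.1) give

$$\Psi_{ABCD}\kappa^D-\Lambda(\kappa_A\epsilon_{BC}+\kappa_B\epsilon_{AC})=\Box_{AB}\kappa_C=-\kappa^D\delta_A\delta_B\delta_C\delta_D\vartheta.$$

Contracting with $\epsilon^{BC}$ leaves $3\Lambda\kappa_A=0$. Hence $\Lambda=0$, so $S=0$, and (3.4) follows.

For $\pi$, the identities now read

$$\Phi_{ABC'D'}\pi^{D'}=0,\qquad \tilde\Psi_{A'B'C'D'}\pi^{D'}=0.\tag{3.8}$$

For $\xi$, equation (3.2) gives

$$\Phi_{ABC'D'}\xi^{D'}=\pi_{C'}\,\delta_A\delta_BP,\qquad \tilde\Psi_{A'B'C'D'}\xi^{D'}=\pi_{C'}\,\pi_{(A'}\nabla_{B')X}\delta^XP.\tag{3.9}$$

The Hessian of $P$ is symmetric, so $\nabla_{XB'}\nabla^X{}_{D'}P$ is skew in $B'D'$ and equals $\frac12\epsilon_{B'D'}\Box P$. Contracting with $\pi^{D'}$ yields the identity familiar from Hertz potentials,

$$\nabla_{XB'}\delta^XP=-\tfrac12\pi_{B'}\Box P.$$

As $\{\pi^{A'},\xi^{A'}\}$ is a basis with $\pi_{D'}\xi^{D'}=1$, equations (3.8) and (3.9) are now exactly (3.5) and (3.6).

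Statement (i) is immediate from (3.6). By (2.2), the right side of (3.4) vanishes iff all fourth derivatives of $\vartheta$ in $u,v$ vanish. The right side of (3.5) vanishes iff all second derivatives of $P$ in $u,v$ vanish. These are (ii) and (iii). ∎

**3.3 Remarks**

(a) To recover the explicit form of (ii) given in [7], write the general cubic as

$$-12\vartheta=Lu^3+3Nu^2v+3Euv^2+Fv^3+3Qu^2-6Tuv+3Gv^2+K_1u+K_2v+K_3.$$

Then (2.3) gives $a=Eu+Fv+G$, $b=Lu+Nv+Q$ and $c=-Nu-Ev+T$. The $K_i(x,y)$ do not affect the metric.

(b) The matrix of (1.1) has determinant one, so $\Box f=\partial_i(g^{ij}\partial_jf)$. Under (2.3) the first-order terms cancel, and the equation in (i) becomes

$$\tfrac12\Box P=P_{ux}+P_{vy}+\vartheta_{vv}P_{uu}-2\vartheta_{uv}P_{uv}+\vartheta_{uu}P_{vv}=0.$$

This is Dunajski's equation [3].

(c) The theorem is local, as it is in [7], where Lemma 3.3 passes to a smaller neighbourhood. Some condition on the shape of the chart is needed. On $(\mathbf R^2\setminus\{0\})\times\mathbf R^2$, the branches of $u\arg(u+iv)$ define single-valued $a,b,c$ through (2.3), but no single-valued function does so. Formulae (3.4)–(3.6) hold on any adapted chart that carries a potential, since they can be checked on boxes.

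(d) Lemma 1.1 also gives the converse. For any metric (1.1) it yields

$$2\nabla(dx\wedge dy)=\bigl[(a_u+c_v)\,dx+(c_u+b_v)\,dy\bigr]\otimes(dx\wedge dy).$$

So for an arbitrary $\vartheta$, equation (2.3) makes $dx\wedge dy$ parallel. With the appropriate orientation this form is locally $\pm\epsilon_{AB}\pi_{A'}\pi_{B'}$. Then $\pi_{A'}\pi_{B'}$ is parallel, and hence so is $\pi_{A'}$.

## Appendix: Spinors in Neutral Signature

We use the abstract indices of Penrose and Rindler [8], with the curvature signs of [7]. Spinors are real, the primed and unprimed spin bundles are independent, and both are needed only locally. We have

$$g_{ab}=\epsilon_{AB}\epsilon_{A'B'},\qquad \kappa^A=\epsilon^{AB}\kappa_B,\qquad \kappa_B=\kappa^A\epsilon_{AB},\qquad \Box:=\nabla_a\nabla^a.$$

A skew spinor satisfies $T_{AB}=\frac12\epsilon_{AB}T_C{}^C$. A *spin frame* is a pair with $\alpha_A\beta^A=1$, equivalently $\alpha_A\beta_B-\beta_A\alpha_B=\epsilon_{AB}$. The same conventions apply to primed indices. For one-forms, $\phi\wedge\psi=\phi\otimes\psi-\psi\otimes\phi$ and $2\phi\psi=\phi\otimes\psi+\psi\otimes\phi$.

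The following facts hold for every neutral metric in four dimensions.

**A.1 Null Planes**

A totally null two-plane is either an α-plane $\{\lambda^A\eta^{A'}\}$, with $\eta^{A'}$ fixed, or a β-plane, of the same form with $\lambda^A$ fixed. An α-plane and a β-plane share the line spanned by the product of their fixed spinors. Hence a totally null complement of an α-plane is an α-plane.

**A.2 Self-Dual Two-Forms**

For symmetric $\phi_{A'B'}$, the two-form $\epsilon_{AB}\phi_{A'B'}$ is self-dual. It is therefore closed iff it is divergence-free, that is, iff $\nabla_{AA'}\phi^{A'B'}=0$. See [8], §§3.4 and 5.1.

**A.3 The Ricci Identities**

Let $\Psi_{ABCD}$ and $\tilde\Psi_{A'B'C'D'}$ be the anti-self-dual and self-dual Weyl spinors, both totally symmetric. Let $2\Phi_{ABA'B'}$ be the trace-free Ricci tensor and $S=-24\Lambda$ the scalar curvature. Put

$$\Box_{AB}:=\nabla_{X'(A}\nabla_{B)}{}^{X'},\qquad \Box_{A'B'}:=\nabla_{X(A'}\nabla_{B')}{}^{X}.$$

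Then, for all spinor fields $\kappa_C$ and $\tau_{C'}$ ([8], §4.9),

$$\begin{aligned}
\Box_{AB}\kappa_C&=\Psi_{ABCD}\kappa^D-\Lambda(\kappa_A\epsilon_{BC}+\kappa_B\epsilon_{AC}),\\
\Box_{AB}\tau_{C'}&=\Phi_{ABC'D'}\tau^{D'},\\
\Box_{A'B'}\tau_{C'}&=\tilde\Psi_{A'B'C'D'}\tau^{D'}-\Lambda(\tau_{A'}\epsilon_{B'C'}+\tau_{B'}\epsilon_{A'C'}).
\end{aligned}$$
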